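# The price of social learning in quickest detection: an exponential gap and sharp delay asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamurthy proved that detecting a change from the actions of Bayesian social learners costs at least as much as detecting it from their signals. We determine the size of this loss. For bounded likelihood ratios and every change-time distribution, a social detector with delay $\Delta$ can be replaced by a classical detector with delay $O(\log\Delta)$, at an arbitrarily small extra false-alarm probability. The leading constant is optimal. For geometric change times and bounded likelihood ratios, we find the optimal social delay to within one time step at all small false-alarm levels. For geometric change times and unbounded likelihood ratios, we find its exact rare-change asymptotics without regularity assumptions.

## 1. Model

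The change time $\tau\in\{1,2,\dots\}$ has an arbitrary law $p$. Given $\tau$, the signals $Y_k$ are independent, with law $P_0$ for $k<\tau$ and $P_1$ for $k\ge\tau$. These two laws are distinct and mutually absolutely continuous. Put
$$L=dP_1/dP_0,\qquad L_k=L(Y_k),\qquad D=E_1\log L.$$
The signals are **bounded** if $0<\ell\le L\le u<\infty$ for some constants $\ell,u$. They are **unbounded** if $\operatorname{ess\,inf}L=0$ and $\operatorname{ess\,sup}L=\infty$.

Agent $k$ sees $Y_k$ and all earlier actions, and chooses $a_k$ from a finite set. Let $\mathcal G_k=\sigma(U,a_1,\dots,a_k)$, where $U$ is an independent randomizer for the detector. Define
$$r_k=P(\tau\le k\mid\mathcal G_{k-1}),\quad \pi_k=P(\tau\le k\mid\mathcal G_k),\quad x_k=\frac{r_k}{1-r_k},\quad z_k=\frac{\pi_k}{1-\pi_k}.$$

The agent's private odds are $x_kL_k$. It minimizes the expectation of a cost that depends on its action and on whether the change has occurred. After ordering the actions, this gives
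$$a_k=\varphi(x_kL_k)$$
for a nondecreasing step function $\varphi$. We assume that $\varphi$ is nonconstant and that ties go to the lower action. Thus there are extreme actions $a_\pm$ and constants $0<c_-\le c_+<\infty$ with
$$\varphi(z)=a_-\iff z\le c_-,\qquad \varphi(z)=a_+\iff z>c_+.$$

The model of [1] has phase-type $p$ and a finite signal alphabet. Its signals are bounded whenever $P_0$ and $P_1$ have the same support.

A **social detector** is a $(\mathcal G_k)$-stopping time $T\ge0$. A **classical detector** is a stopping time of $\sigma(U,Y_1,\dots,Y_k)$. Write
$$\mathrm{PFA}(T)=P(T<\tau),\qquad \mathrm{ADD}(T)=E(T-\tau)^+.$$
Let $\Delta_{\rm soc}(\alpha)$ and $\Delta_{\rm cl}(\alpha)$ be the infimal delays in the two classes subject to $\mathrm{PFA}\le\alpha$. Let $R_{\rm soc}$ and $R_{\rm cl}$ be the infima of the Kolmogorov–Shiryaev cost $f\,\mathrm{PFA}+d\,\mathrm{ADD}$.

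The **geometric case** is $p_k=\varepsilon(1-\varepsilon)^{k-1}$. In that case we put $\lambda=-\log(1-\varepsilon)$.

## 2. Previous results

Theorem 1 of Krishnamurthy [1] states, for phase-type change times and with or without discounting, that
$$R_{\rm cl}\le R_{\rm soc}.\tag{1}$$
This is the theorem we improve. It gives no estimate of the gap. The same paper shows that optimal social policies can have several thresholds. The follow-up work I know, including [2, 3], gives structural and dominance results for other kinds of agents, but no delay asymptotics.

There are three related lines of work.

- **Classical detection.** For fixed $\varepsilon$ and $D<\infty$, Tartakovsky and Veeravalli [4] proved $\Delta_{\rm cl}(\alpha)\sim\log(1/\alpha)/(D+\lambda)$ as $\alpha\to0$.
- **Learning a fixed state.** Smith and Sørensen [5] identified the bounded/unbounded dichotomy and the overturning principle. Hann-Caruthers, Martynov and Tamuz [6] and Rosenberg and Vieille [7] related learning speed to signal tails.
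- **Changing states.** Moscarini, Ottaviani and Smith [8], Lévy, Pęski and Vieille [9], and Huang [10] studied cascades, welfare and action switching, rather than optimal detection.

This account is from memory. To my knowledge, Theorems 1–3 below are new. The proofs borrow the overturning principle from [5], the integral approximation of a herd from [6], and Lorden's use of parallel one-sided tests [11].

## 3. New results

### Theorem 1 (every change-time distribution)

*Let $T$ be a social detector with $\mathrm{PFA}(T)=\alpha<1$ and $\mathrm{ADD}(T)=\Delta<\infty$. For every $\beta\in(0,1)$ there is a classical detector $S\le T$ with $\mathrm{PFA}(S)\le\alpha+\beta$ and the following properties.*

*(a) For bounded signals, with $K=2+u/c_-+c_+/\ell$,*
$$\mathrm{ADD}(S)\le\frac{1-\alpha}{D}\log\frac{u(1+\Delta)}{\beta}+\frac{K+2}{D}.\tag{2}$$

*(b) For any signal law with $D<\infty$ and every $\eta>0$,*
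$$\mathrm{ADD}(S)\le\eta\Delta+C_\eta\bigl(1+\log(1/\beta)\bigr),$$
*where $C_\eta$ depends only on $\eta,P_0,P_1,\varphi$.*

Inequality (1) corresponds to the choice $S=T$. Part (a) gives, with constants independent of the prior,
$$\boxed{\;1+\Delta_{\rm soc}(\alpha)\ \ge\ \frac{\beta}{u}\exp\!\left(\frac{D\,\Delta_{\rm cl}(\alpha+\beta)-K-2}{1-\alpha}\right).}\tag{3}$$
Section 5 shows that the coefficient $(1-\alpha)/D$ in (2) is optimal and that the slack $\beta$ is necessary.

### Theorem 2 (geometric case, bounded signals)

*(a) There is a number $J_\varepsilon\in[0,\,u(1+c_+/\ell)^2]$, independent of $\alpha$ and defined in Section 6, such that for all $\varepsilon,\alpha\in(0,1)$,*
$$\Delta_{\rm soc}(\alpha)\ge\frac{\log(1/\alpha)-J_\varepsilon}{\lambda}-\frac{1-\alpha}{\varepsilon}.\tag{4}$$
*If $\alpha<\alpha_*:=(1+uc_+/\ell)^{-1}$, the rule $\min\{k:\pi_k\ge1-\alpha\}$ is feasible, and its delay exceeds the right side of (4) by at most $1$.*

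*(b) Fix $\alpha_0<1$. Uniformly in $\alpha\le\alpha_0$ and sufficiently small $\varepsilon$,*
$$\Delta_{\rm soc}(\alpha)\asymp\varepsilon^{-1}\log(1/\alpha).$$

*(c) Uniformly in $f,d>0$ and sufficiently small $\varepsilon$,*
$$R_{\rm soc}\asymp\frac d\varepsilon\log\Bigl(1+\frac{f\varepsilon}{d}\Bigr),\qquad R_{\rm cl}=O\Bigl(d\log\frac1\varepsilon+d\log^+\frac fd\Bigr).$$
*A detector that ignores all data attains the order of $R_{\rm soc}$.*

For example, when $f=d/\varepsilon$, the two sides of (1) are $O(d\log(1/\varepsilon))$ and $\Theta(d/\varepsilon)$.

For unbounded signals, define
$$\Gamma(t)=P_1(L>t)-P_0(L>t),\qquad h(x)=\Gamma(c_-/x),\qquad g(x)=\Gamma(c_+/x),$$
and, for small $\varepsilon$,
$$\xi_\varepsilon=\inf\{x\in(0,c_-]:xh(x)\ge\varepsilon\},\qquad W_\varepsilon(A)=\int_{c_+}^{A\vee c_+}\frac{dx}{x(\varepsilon+g(x))}.$$

### Theorem 3 (geometric case, unbounded signals)

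*(a) For every unbounded signal law and every fixed $\alpha\in(0,1)$,*
$$\boxed{\;\Delta_{\rm soc}(\alpha)\sim(1-\alpha)\,\xi_\varepsilon/\varepsilon\qquad(\varepsilon\to0).}\tag{5}$$

*(b) Fix $\alpha_0,\kappa\in(0,1)$. For all sufficiently small $\varepsilon$, simultaneously for all $\alpha\in(0,\alpha_0]$,*
$$\Delta_{\rm soc}(\alpha)\le(1+\kappa)\Bigl[(1-\alpha)\frac{\xi_\varepsilon}{\varepsilon}+W_\varepsilon\Bigl(\frac{1+\kappa}{\alpha}\Bigr)\Bigr].\tag{6}$$
*A single-threshold rule, randomized with stopping at time $0$, achieves this bound. If moreover*
$$P_1(L>t)\le C_O\,t\,P_0(L>t)\qquad(t\ge1)\tag{O}$$
*for some constant $C_O\ge1$, then also*
$$\Delta_{\rm soc}(\alpha)\ge(1-\kappa)\Bigl[(1-\alpha)\frac{\xi_\varepsilon}{\varepsilon}+W_\varepsilon\Bigl(\frac{1-\kappa}{\alpha}\Bigr)\Bigr].\tag{7}$$

Condition (O) holds for Gaussian signals and for power tails. For fixed $\alpha$ and $\varepsilon\to0$, the results compare as follows. The last two rows are derived in Section 8.

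| Setting | Optimal delay |
|---|---|
| Classical, $D<\infty$ | $\sim(1-\alpha)D^{-1}\log(1/\varepsilon)$ |
| Social, bounded | $\asymp1/\varepsilon$ |
| Social, $N(0,1)\to N(\mu,1)$, $\mu>0$ | $\sim(1-\alpha)c_-e^{\mu^2/2}\,\varepsilon^{-1}e^{-\mu\sqrt{2\log(1/\varepsilon)}}$ |
| Social, unbounded, $P_1(L>t)\sim at^{-\gamma}$ | $\sim(1-\alpha)a^{-1/(1+\gamma)}(c_-/\varepsilon)^{\gamma/(1+\gamma)}$ |

## 4. Basic identities

We let the agents keep acting after the detector stops. Let $Q_i^x$ be the law of $\varphi(xL)$ under $P_i$. Put $m^x=rQ_1^x+(1-r)Q_0^x$, where $r=x/(1+x)$.

Given $\tau$ and $\mathcal G_{k-1}$, the action $a_k$ has law $Q_1^{x_k}$ if $\tau\le k$, and $Q_0^{x_k}$ otherwise. If $x_k=x\in(0,\infty)$ and $a_k=a$, Bayes' rule gives
$$z_k=x\frac{Q_1^x(a)}{Q_0^x(a)}=E_0[xL\mid\varphi(xL)=a],\qquad 1-\pi_k=(1-r_k)\frac{Q_0^x(a)}{m^x(a)}.\tag{8}$$

We have $E[\pi_k\mid\mathcal G_{k-1}]=r_k\ge\pi_{k-1}$, so $(r_k)$ is a submartingale. Let $v(x_k)=\operatorname{Var}(\pi_k\mid\mathcal G_{k-1})$. Then $E\pi_k^2\ge E\pi_{k-1}^2+Ev(x_k)$, and therefore
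$$E\sum_{k\ge1}v(x_k)\le1.\tag{9}$$

For a social detector $T$, put $s=P(T\ge\tau)$. Since $\{T\ge k\}\in\mathcal G_{k-1}$,
$$E\sum_{k=1}^Tr_k=\sum_kP(\tau\le k\le T)=\mathrm{ADD}(T)+s.\tag{10}$$

In the geometric case, $1-r_{k+1}=(1-\varepsilon)(1-\pi_k)$ and $P(\tau=k,T\ge k)=\varepsilon P(\tau\ge k,T\ge k)$. Hence
$$x_{k+1}=\frac{z_k+\varepsilon}{1-\varepsilon},\qquad E\sum_{k=1}^T(1-r_k)=\frac{(1-\varepsilon)s}{\varepsilon},\qquad ET=\mathrm{ADD}(T)+\frac s\varepsilon.\tag{11}$$

Finally, stopping at time $0$ with a suitable probability raises a smaller false-alarm probability to exactly $\alpha$ and does not increase the delay. In lower bounds we may therefore assume $\mathrm{PFA}=\alpha$.

## 5. Proof of Theorem 1

The actions carry little information about $\tau$. A social detector can therefore be fast only on a low-entropy part of the prior, and a classical detector can search that part quickly.

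Write $\operatorname{Ent}$ for entropy, $I$ for mutual information and $\operatorname{KL}$ for relative entropy.

**Lemma 1.** *For $0<b<B<\infty$, let $\omega(b,B)=\sup_{x\notin[b,B]}\operatorname{KL}(Q_1^x\|Q_0^x)$. Every social detector with finite delay $\Delta$ satisfies*
$$I(\tau;T)\le 2+b^{-1}+B+\omega(b,B)(1+\Delta).$$
*For bounded signals, $I(\tau;T)\le K$. If $D<\infty$, then $\omega(b,B)\to0$ as $b\to0$ and $B\to\infty$.*

*Proof.* Replace all actions after time $T$ by a dummy symbol. The chain rule and data processing give
$$I(\tau;T\wedge n)\le E\sum_{k=1}^{T\wedge n}i(x_k),\qquad i(x)=r\operatorname{KL}(Q_1^x\|m^x)+(1-r)\operatorname{KL}(Q_0^x\|m^x).$$
We bound $i$ in two ways. First,
$$i(x)=r\operatorname{KL}(Q_1^x\|Q_0^x)-\operatorname{KL}(m^x\|Q_0^x)\le r\operatorname{KL}(Q_1^x\|Q_0^x).$$
Second, $i(x)$ is the expected relative entropy of the Bernoulli posterior with respect to the Bernoulli prior. Since $\operatorname{KL}\le\chi^2$,
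$$i(x)\le\frac{v(x)}{r(1-r)}=(2+x^{-1}+x)\,v(x).$$
Use the first bound outside $[b,B]$ and the second inside, and apply (9) and (10). Lower semicontinuity of mutual information lets $n\to\infty$.

For bounded signals, the action is deterministic when $x\notin[c_-/u,c_+/\ell]$. For this interval, $\omega=0$.

For the last assertion, first let $x\ge c_+$. Every $a\ne a_+$ then has $Q_1^x(a)\le Q_0^x(a)$, so
$$\operatorname{KL}(Q_1^x\|Q_0^x)\le-\log Q_0^x(a_+)\to0\qquad(x\to\infty).$$
For small $x$, use $Q_1^x(a_-)\le Q_0^x(a_-)$ and apply the log-sum inequality to the other actions:
$$\operatorname{KL}(Q_1^x\|Q_0^x)\le E_1[\log L;\,L>c_-/x]\to0\qquad(x\to0).\qquad\square$$

**Lemma 2.** *Let $T$ be any detector with delay $\Delta<\infty$ and $s=P(T\ge\tau)>0$. Let $w$ be the law of $\tau$ given $T\ge\tau$. Then*
$$s\operatorname{Ent}(w)\le I(\tau;T)+2+s\log(1+\Delta).\tag{12}$$

*Proof.* Let $\mathcal E=\{T\ge\tau\}$. Then
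$$s\,I(\tau;T\mid\mathcal E)\le I(\tau;T\mid1_{\mathcal E})\le I(\tau;(T,1_{\mathcal E}))\le I(\tau;T)+\log2.$$
A nonnegative integer variable with mean $m$ has entropy at most $1+\log(1+m)$, because the geometric law maximizes entropy. Thus
$$\operatorname{Ent}(\tau\mid T,\mathcal E)\le\operatorname{Ent}(T-\tau\mid\mathcal E)\le1+\log(1+\Delta/s).$$
Now use $\operatorname{Ent}(w)=I(\tau;T\mid\mathcal E)+\operatorname{Ent}(\tau\mid T,\mathcal E)$, together with $1+\Delta/s\le(1+\Delta)/s$ and $s+s\log(1/s)\le1$. $\square$

For $u>1$, put $D_u=E_1\log(L\wedge u)$. Then $D_u\uparrow D$ as $u\to\infty$, and $D_u=D$ if $L\le u$.

**Lemma 3.** *Let $w$ be a probability law on $\{1,2,\dots\}$ and let $\beta\in(0,1)$. Put*
$$N_k=\inf\Bigl\{n\ge k:\ \beta w_k\prod_{i=k}^nL_i\ge1\Bigr\},\qquad N=\inf_kN_k.$$
*Then $\mathrm{PFA}(N)\le\beta$. If $w_k>0$ and $D_u>0$, then*
$$E[N_k-k+1\mid\tau=k]\le D_u^{-1}\log\frac{u}{\beta w_k}.$$

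*Proof.* Let $P_\infty$ be the law under which no change occurs. Under $P_\infty$, each product is a nonnegative martingale with mean one. The maximal inequality gives $P_\infty(N_k<\infty)\le\beta w_k$. Hence $P(N<\tau)\le P_\infty(N<\infty)\le\beta$.

Given $\tau=k$, the walk with increments $\log(L_i\wedge u)$, $i\ge k$, reaches the level $\log(1/(\beta w_k))$ no earlier than the untruncated walk. Its drift is $D_u$ and its overshoot is at most $\log u$. Wald's identity gives the bound. $\square$

**Proof of Theorem 1.** Take $w$ from Lemma 2 and $N$ from Lemma 3, and let $S=T\wedge N$. The actions are functions of the signals, so $S$ is a classical detector. It has $\mathrm{PFA}(S)\le\alpha+\beta$.

On $\{\tau=k\}$ we have $(S-k)^+\le1_{\{T\ge k\}}(N_k-k)$. Given $\tau=k$, these two factors are independent: the first depends on $U,Y_1,\dots,Y_{k-1}$ and the second on $Y_k,Y_{k+1},\dots$. With $s=1-\alpha$, Lemmas 3 and 2 give
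$$D_u\,\mathrm{ADD}(S)\le s\sum_kw_k\log\frac{u}{\beta w_k}\le s\log\frac{u(1+\Delta)}{\beta}+I(\tau;T)+2.$$

Part (a) follows from $I(\tau;T)\le K$. For (b), fix $u$ with $D_u>0$, and choose $b,B$ with $\omega(b,B)\le\eta D_u/2$. Then apply Lemma 1 and the bound $\log(1+\Delta)\le\eta D_u\Delta/2+O_\eta(1)$. $\square$

### Sharpness

We first derive the classical benchmark, for which no novelty is claimed. In the geometric case with $D<\infty$ and fixed $\alpha$,
$$\Delta_{\rm cl}(\alpha)\sim(1-\alpha)D^{-1}\log(1/\varepsilon).\tag{13}$$

For the upper bound, apply Lemma 3 with $w=p$. Since $\operatorname{Ent}(p)\le1+\log(1/\varepsilon)$,
$$\mathrm{ADD}(N)\le D_u^{-1}\Bigl(1+\log\frac{u}{\beta\varepsilon}\Bigr).\tag{14}$$
Stop at $0$ with probability $\alpha-\beta$, and otherwise use $N$. Let $\varepsilon\to0$, and then $\beta\to0$ and $u\to\infty$.

For the lower bound, consider the data stopped at $T\wedge n$. By Wald's identity, their law given $\tau=k$ has relative entropy $D\,E[(T\wedge n-k+1)^+\mid\tau=k]$ with respect to their law under $P_\infty$. Mutual information is at most the average relative entropy to any fixed law. So, for every prior and every classical detector,
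$$I(\tau;T)\le D(1+\Delta).\tag{15}$$
In the geometric case $w_k\le\varepsilon/s$, so (12) gives
$$s\log(s/\varepsilon)\le I(\tau;T)+2+s\log(1+\Delta).\tag{16}$$
Together with $s\ge1-\alpha$, these two inequalities prove (13).

**The coefficient in (2) is optimal.** In the geometric case, a deterministic stopping time gives $\Delta_{\rm soc}(\alpha)=O(1/\varepsilon)$. By (13), any valid coefficient of $\log(1+\Delta)$ is at least $(1-\alpha-\beta)/D$. Here $\beta$ can be arbitrarily small.

**The slack $\beta$ is necessary.** Take bounded signals. Spread prior mass $1-\alpha$ uniformly on $\{1,\dots,n\}$ and mass $\alpha$ uniformly on the next $M$ integers. The rule $T=n$ is feasible and has delay $(1-\alpha)(n-1)/2$.

Let $M\to\infty$, and consider classical detectors with $\mathrm{PFA}\le\alpha$ and delay at most $n$. By (12) and (15),
$$P(T\ge\tau>n)\log(sM/\alpha)=O(1).$$
The false-alarm constraint then gives $P(T<\tau\le n)\le P(T\ge\tau>n)\to0$. Considering $\tau=n$ shows that $P_\infty(T<n)\to0$, so $P(T<n)\le u^nP_\infty(T<n)\to0$. Thus both optimal delays tend to $(1-\alpha)(n-1)/2$. No sublinear bound can hold uniformly over priors when $\beta=0$.

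## 6. Proof of Theorem 2

Define
$$j(x)=\operatorname{KL}(m^x\|Q_0^x),\qquad J_\varepsilon=E\sum_{k\ge1}j(x_k).$$
By $m^x\le uQ_0^x$ and (8),
$$j(x)\le\sum_a\frac{(m^x(a)-Q_0^x(a))^2}{Q_0^x(a)}\le u\sum_a\frac{(m^x(a)-Q_0^x(a))^2}{m^x(a)}=u(1+x)^2v(x).$$
Also $j(x)=0$ for $x>c_+/\ell$. So (9) gives $J_\varepsilon\le K':=u(1+c_+/\ell)^2$.

**(a)** By (8),
$$-\log(1-\pi_n)=\lambda n+\sum_{k=1}^n\log\frac{m^{x_k}(a_k)}{Q_0^{x_k}(a_k)}.$$
The summands are bounded and have conditional means $j(x_k)$. Hence, whenever $ET<\infty$,
$$E[-\log(1-\pi_T)]=\lambda ET+E\sum_{k=1}^Tj(x_k).\tag{17}$$
Suppose $T$ has finite delay and $\mathrm{PFA}(T)=E(1-\pi_T)=\alpha$. Jensen's inequality gives $\lambda ET\ge\log(1/\alpha)-J_\varepsilon$. With (11), this proves (4).

Now let $\alpha<\alpha_*$ and $T=\min\{k:1-\pi_k\le\alpha\}$. If $x_k\le c_+/\ell$, then $z_k\le uc_+/\ell$, so $1-\pi_k\ge\alpha_*>\alpha$. Therefore $x_T>c_+/\ell$ on $\{T<\infty\}$.

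Above $c_+/\ell$, actions are uninformative and the odds increase. It follows that $j(x_k)=0$ for all $k\ge T$, and that
$$1-\pi_T=(1-\varepsilon)(1-\pi_{T-1})>(1-\varepsilon)\alpha.$$
Applying (17) to $T\wedge n$ shows that $ET<\infty$. Applying it to $T$ then gives
$$\lambda ET\le\log(1/\alpha)+\lambda-J_\varepsilon.$$
Since $\mathrm{PFA}(T)\le\alpha$, the claim follows from (11).

**(b)** The deterministic time $\lceil\varepsilon^{-1}\log(1/\alpha)\rceil$ is feasible and has delay at most $\varepsilon^{-1}\log(1/\alpha)$.

For the lower bound, take $\varepsilon\le1/2$, so that $\lambda\le2\varepsilon$. If $\log(1/\alpha)\ge2K'+4$, then (4) gives $\Delta_{\rm soc}(\alpha)\ge\log(1/\alpha)/(4\varepsilon)$. For the remaining $\alpha\le\alpha_0$, the quantity $\log(1/\alpha)$ is bounded, and (16) with Lemma 1 gives
$$1+\Delta_{\rm soc}(\alpha)\ge\frac{1-\alpha_0}{\varepsilon}\,e^{-(K+2)/(1-\alpha_0)}.$$

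**(c)** Scale so that $d=1$, and put $t=f\varepsilon$. A detector with $\mathrm{PFA}>1/2$ costs at least $t/(2\varepsilon)\ge\log(1+t)/(2\varepsilon)$.

By (b), a detector with $\mathrm{PFA}=0$ has infinite delay. One with $\mathrm{PFA}=\alpha\in(0,1/2]$ costs at least a constant times
$$\frac{t\alpha+\log(1/\alpha)}{\varepsilon}\ge\frac{\log(t+1/\alpha)}{\varepsilon}\ge\frac{\log(1+t)}{\varepsilon}.$$

Conversely, the deterministic time $\lfloor\varepsilon^{-1}\log(1+t)\rfloor$ has $\mathrm{PFA}\le e/(1+t)$. Its cost is at most $(e+1)\varepsilon^{-1}\log(1+t)$. The classical bound follows from (14) with $\beta=\min(1/2,1/f)$. $\square$

## 7. Proof of Theorem 3

Write $\xi=\xi_\varepsilon$ and $W=W_\varepsilon$. The two terms in the theorem come from two phases. During a run of low actions, the odds settle near $\xi$, where the drift from the prior balances the evidence of the run. During a run of high actions, the log-odds rise at speed about $\varepsilon+g(x)$.

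### 7.1 One-step estimates

We have
$$\Gamma(t)=E_0[L-1;L>t]=E_0[1-L;L\le t].$$
So $\Gamma$ is positive, nondecreasing on $(0,1]$, nonincreasing on $[1,\infty)$, and tends to $0$ at both ends. In particular, $h$ is nondecreasing on $(0,c_-]$ and $g$ is nonincreasing on $[c_+,\infty)$.

Monotonicity and the definition of $\xi$ give
$$h(x)\le\varepsilon/\xi\quad(x<\xi),\qquad h(x)\ge\varepsilon/\xi\quad(\xi<x\le c_-).\tag{18}$$
Since $h>0$, we have $\xi\to0$. Consequently $\xi/\varepsilon\ge1/h(2\xi)\to\infty$. Since $g>0$, the value $W(A)$ stays bounded as $\varepsilon\to0$ for each fixed $A$.

For $\varepsilon\le1/2$, (8) and (11) give the overturning principle:
$$a_k\ne a_-\ \Rightarrow\ x_{k+1}>c_-,\qquad a_k\ne a_+\ \Rightarrow\ x_{k+1}\le B_0:=2c_++1.\tag{19}$$
After the action $a_\pm$, we have $x_{k+1}=F_\pm(x_k)$, where
$$(1-\varepsilon)(F_-(x)-x)=\varepsilon(1+x)-\frac{xh(x)}{Q_0^x(a_-)},\qquad \frac{F_+(x)}{x}=\frac{1+g(x)/Q_0^x(a_+)+\varepsilon/x}{1-\varepsilon}.\tag{20}$$

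Apply Doob's upcrossing inequality to the bounded submartingale $(r_k)$. It shows that one plus the expected number of upcrossings of $[c_-/2,c_-]$ by $(x_k)$ is at most a constant $C_0$ depending only on $c_-$.

Fix $\delta\in(0,1/4)$. Choose
$$0<b\le\min\{c_-/2,\ \delta/2,\ \delta^2/(4C_0)\}$$
so small that $Q_1^x(a_-)\ge1-\delta$ for $x\le b$.

As $x\to\infty$, we have $g(x)\to0$ and $Q_0^x(a_+)\to1$. By (20), we can choose $B\ge(1+B_0)/\delta$ such that, for $x\ge B$ and small $\varepsilon$,
$$(1-\delta)(\varepsilon+g(x))\le\log\frac{F_+(x)}x\le(1+\delta)(\varepsilon+g(x))\le\log(1+\delta).\tag{21}$$

From now on, constants $C$ and the required smallness of $\varepsilon$ depend only on $\delta$ and the model. They do not depend on $\alpha$ or on the detector.

For small $\varepsilon$, we have $(1+2\delta)\xi<b$ and
$$F_-(x)\ge x+\delta\varepsilon/2\qquad\text{for }x\le(1-\delta)\xi,\tag{22}$$
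$$x-F_-(x)\ge\frac{\delta\varepsilon}{4\xi}\,x\qquad\text{for }(1+\delta)\xi\le x<b,\tag{23}$$
$$F_-(x)\le(1+2\delta)\xi\qquad\text{for }x\le(1+2\delta)\xi.\tag{24}$$

For (22), note that $xh(x)\le(1-\delta)\varepsilon$ by (18), and that $Q_0^x(a_-)\to1$ uniformly for $x\le\xi$.

For (23), (18) and (20) give
$$(1-\varepsilon)(x-F_-(x))\ge\frac{\varepsilon x}{\xi}-\varepsilon(1+b)\ge\frac{\varepsilon x}{\xi}\cdot\frac{\delta-b}{1+\delta}\ge\frac{\delta\varepsilon x}{4\xi}.$$

For (24), use (23) if $x\ge(1+\delta)\xi$. Otherwise use $F_-(x)\le x+4\varepsilon$ and $\varepsilon=o(\xi)$.

### 7.2 Upper bound

For $A\ge1$, let $T_A=\min\{k:z_k\ge A\}$. Then $\mathrm{PFA}(T_A)\le1/A$. For $k\le T_A$,
$$x_k\le\frac{A+\varepsilon}{1-\varepsilon}\le A':=(1+\delta)A.$$
By (10), it suffices to bound $E\sum_{k\le T_A}r_k$. We split the sum into four zones. A *sojourn* in a set means a maximal run of consecutive times at which $x_k$ lies in that set.

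**Zone 1: $x_k\le(1+2\delta)\xi$.** Since $r_k=x_k(1-r_k)$, (11) bounds this contribution by $(1+2\delta)\xi/\varepsilon$.

**Zone 2: $(1+2\delta)\xi<x_k<b$.** By (23) and (24), $F_-$ maps $(0,b)$ into itself and Zone 1 into itself. By (19), a sojourn in $(0,b)$ therefore follows $F_-$ until it ends with a jump above $c_-$. Each completed sojourn produces an upcrossing of $[c_-/2,c_-]$, so the expected number of sojourns is at most $C_0$.

Within one sojourn, the times in Zone 2 form an initial segment. Summing (23) along this segment telescopes and gives $\sum x_k\le4b\xi/(\delta\varepsilon)$. Since $r_k\le x_k$, the total contribution is at most
$$4C_0b\xi/(\delta\varepsilon)\le\delta\xi/\varepsilon.$$

**Zone 3: $b\le x_k<B$.** By (8) and Cauchy–Schwarz,
$$\sqrt{v(x)}\ge r(1-r)\sum_a|Q_1^x(a)-Q_0^x(a)|\ge r(1-r)h(x).$$
The right side is bounded away from zero on $[b,B]$. By (9), the expected number of visits to this zone is at most $C$.

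**Zone 4: $x_k\ge B$.** By (19) and (21), a sojourn in $[B,\infty)$ increases according to $F_+$ and can end only with a fall to $B_0$ or below.

The process $1-r_k=1/(1+x_k)$ is a nonnegative supermartingale. So, conditionally on the history at the start of a sojourn, the probability that the sojourn ends is at most $(1+B_0)/(1+B)\le\delta$. The expected number of sojourns is thus at most $1/(1-\delta)$.

Let $x_i<\dots<x_j$ be the values of one sojourn that do not exceed $A'$. Monotonicity of $g$ and (21) give
$$W(A')\ge\sum_{k=i}^{j-1}\frac{\log(x_{k+1}/x_k)}{\varepsilon+g(x_k)}\ge(1-\delta)(j-i).$$
So Zone 4 contributes at most $C+(1-\delta)^{-2}W(A')$.

Adding the four zones,
$$\mathrm{ADD}(T_A)\le(1+3\delta)\frac\xi\varepsilon+\frac{W((1+\delta)A)}{(1-\delta)^2}+C.$$

If $\alpha\le\delta$, use $T_{1/\alpha}$. If $\alpha>\delta$, stop at time $0$ with probability $\alpha-\delta$ and otherwise use $T_{1/\delta}$, whose $W$-term is at most $C$. In both cases,
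$$\Delta_{\rm soc}(\alpha)\le(1-\alpha+\delta)(1+3\delta)\frac\xi\varepsilon+\frac{W((1+\delta)/\alpha)}{(1-\delta)^2}+C.\tag{25}$$
Since $\xi/\varepsilon\to\infty$ and $1-\alpha\ge1-\alpha_0$, taking $\delta$ small proves (6).

### 7.3 Lower bound from odds below $B$

Let $T$ be any social detector with finite delay and $\mathrm{PFA}(T)\le\alpha$. Put
$$\sigma=\min\{k\ge0:x_{k+1}\ge B\},\qquad n_0=\lceil2\xi/(\delta\varepsilon)\rceil.$$
Then $\sigma$ is a stopping time, and $\varepsilon n_0\to0$. We claim that
$$x_k\ge(1-2\delta)\xi\qquad\text{for }n_0<k\le\sigma.\tag{26}$$

By (19) and (22), the odds exceed $(1-\delta)\xi$ at some index at most $n_0+1$. It remains to show that $(1-2\delta)\xi\le x_k<B$ implies $x_{k+1}\ge(1-2\delta)\xi$.

If $a_k\ne a_-$, this follows from (19). If $a_k=a_-$, note that $F_-(x)\ge xQ_1^x(a_-)$ and consider three cases.

- If $x_k\le(1-\delta)\xi$, the odds increase by (22).
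- If $(1-\delta)\xi<x_k\le b$, then $x_{k+1}\ge(1-\delta)^2\xi\ge(1-2\delta)\xi$.
- If $b<x_k<B$, then $x_{k+1}\ge bP_1(L\le c_-/B)$. This is a positive constant, so it exceeds $\xi$ for small $\varepsilon$.

This proves (26).

On $\{\sigma<\infty\}$, we have $1-\pi_\sigma\le1/((1-\varepsilon)(1+B))\le2\delta$. Hence $\mathrm{PFA}(T\wedge\sigma)\le\alpha+2\delta$. Apply (11) to $T\wedge\sigma$, and use (26) with $r_k=x_k(1-r_k)$. For small $\varepsilon$,
$$\begin{aligned}E\sum_{k\le T}r_k1_{\{x_k<B\}}&\ge(1-2\delta)\,\xi\Bigl[\frac{(1-\varepsilon)(1-\alpha-2\delta)}{\varepsilon}-n_0\Bigr]\\&\ge(1-2\delta)(1-\alpha-3\delta)\frac\xi\varepsilon.\end{aligned}\tag{27}$$

By (10), $\mathrm{ADD}(T)$ is at least this quantity minus $1$. For fixed $\alpha$, the $W$-term in (25) is bounded. Letting $\varepsilon\to0$ and then $\delta\to0$ in (25) and (27) proves (5).

### 7.4 Lower bound from odds above $B$

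Now assume (O). The conditional mean $E_0[L\mid L>t]$ is nondecreasing in $t$, so it is at most $C_O\max(t,1)$. By (8), $x_k<B$ implies
$$z_k\le x_kE_0[L\mid L>c_+/x_k]\le C_OB.$$
Put $B'=2C_OB+1$. Together with (19), this shows that $x_{k+1}\le B'$ unless both $x_k\ge B$ and $a_k=a_+$.

Define
$$\theta=\frac1{1+\delta},\qquad\Psi(x)=\int_{B'}^{x\vee B'}\frac{dt}{t(\varepsilon+g(t))}.$$
Then $\Psi\ge W-C$. We claim that every step satisfies
$$\Psi(\theta x_{k+1})-\Psi(\theta x_k)\le(1+\delta)1_{\{x_k\ge B\}}.\tag{28}$$

If $x_{k+1}\le B'$, the left side is nonpositive. Otherwise $x_k\ge B$ and $x_{k+1}=F_+(x_k)$, and (21) gives $\theta x_{k+1}\le x_k$. Thus $g(t)\ge g(x_k)$ throughout the range of integration. The left side of (28) is therefore at most
$$\frac{\log(x_{k+1}/x_k)}{\varepsilon+g(x_k)}\le1+\delta.$$

Sum (28) over $k\le T$. Since $\Psi(\theta x_1)=0$, and $r_k\ge\theta$ whenever $x_k\ge B$,
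$$\sum_{k\le T}r_k1_{\{x_k\ge B\}}\ge\theta^2\Psi(\theta x_{T+1})\ge\theta^2\Psi\bigl(\theta^2(1+x_{T+1})\bigr).$$
For the last inequality, $x\ge\theta(1+x)$ when $x\ge1/\delta$, and $\Psi(\theta^2(1+x))=0$ when $x<1/\delta$.

The function
$$y\mapsto\Psi(\theta^2/y)=\int_y^\infty\frac{1_{\{t\le\theta^2/B'\}}}{t(\varepsilon+g(\theta^2/t))}\,dt$$
is nonincreasing and convex, because the integrand is nonnegative and nonincreasing. Also
$$E\frac1{1+x_{T+1}}=(1-\varepsilon)\mathrm{PFA}(T)\le\alpha.$$
Jensen's inequality now gives
$$E\sum_{k\le T}r_k1_{\{x_k\ge B\}}\ge\theta^2W(\theta^2/\alpha)-C.$$

Adding (27) and using (10),
$$\Delta_{\rm soc}(\alpha)\ge(1-2\delta)(1-\alpha-3\delta)\frac\xi\varepsilon+\theta^2W(\theta^2/\alpha)-C.$$
Taking $\delta$ small proves (7). $\square$

## 8. Examples and scope

Since $P_0(L>t)\le P_1(L>t)/t$, we have $h(x)\sim P_1(L>c_-/x)$ as $x\to0$. Also
$$P_0(L>t)\ge\frac{P_1(t<L\le2t)}{2t}.$$
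So (O) holds whenever $\limsup_{t\to\infty}P_1(L>2t)/P_1(L>t)<1$. This covers both examples below.

**Power tails.** If $P_1(L>t)\sim at^{-\gamma}$ with $\gamma>0$, then $xh(x)\sim ac_-^{-\gamma}x^{1+\gamma}$. Therefore
$$\xi_\varepsilon\sim(c_-^\gamma\varepsilon/a)^{1/(1+\gamma)}.$$

**Gaussian signals.** Under $P_1$, the variable $\log L$ is $N(\mu^2/2,\mu^2)$. Write $\xi_\varepsilon=c_-e^{-\mu y-\mu^2/2}$, so that $y\to\infty$. By continuity, $\xi_\varepsilon h(\xi_\varepsilon)=\varepsilon$. The Gaussian tail estimate gives
$$\varepsilon\sim\frac{c_-}{y\sqrt{2\pi}}e^{-(y+\mu)^2/2}.$$
Hence $y+\mu=\sqrt{2\log(1/\varepsilon)}+o(1)$, and
$$\xi_\varepsilon\sim c_-e^{\mu^2/2}e^{-\mu\sqrt{2\log(1/\varepsilon)}}.$$
Gaussian signals never produce an information cascade. Even so, their optimal social delay is $\varepsilon^{-1+o(1)}$, while the classical delay is logarithmic.

**Scope.** The quantitative results concern undiscounted delay. Theorem 1 allows every prior, including the phase-type priors of [1], while Theorems 2 and 3 assume a geometric prior. Likelihood ratios bounded on only one side are covered by Theorem 1(b) when $D<\infty$, but I do not determine their exact asymptotics.
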